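# Triviality of higher genus string operations on aspherical and Koszul manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homology classes of moduli spaces of surfaces act on the free loop space homology of a closed oriented manifold. Tamanoi proved that the classes of degree zero act trivially when the surface has positive genus or at least three outgoing circles. We prove the same vanishing for classes of every degree, with any number of incoming circles, for aspherical manifolds and Koszul manifolds whose Pontrjagin ring has trivial center. This covers negatively curved manifolds and simply connected 4-manifolds with $b_2\ge3$. For aspherical manifolds of dimension at least three the result is integral. In the opposite direction, we show that every closed oriented manifold has a nonzero mod 2 operation in each genus once boundary circles may be permuted.

**Contents**

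1. Introduction and vanishing of higher genus operations
2. Field theories of bounded amplitude
3. Koszul manifolds and further consequences
4. Nontrivial equivariant operations in every genus

## §1. Introduction and vanishing of higher genus operations

Let $M$ be a connected closed oriented smooth manifold of dimension $d\ge2$, with free loop space $LM$ and based loop space $\Omega M$. Let $\mathfrak M(g,p,q)$ be the moduli space of connected oriented surfaces of genus $g$ with $p\ge0$ incoming and $q\ge1$ outgoing boundary circles, all labelled and parametrized. The loop product of Chas and Sullivan [CS] and the operations of Cohen and Godin [CG] belong to a family
$$
\mu_z:H_*(LM^p)\longrightarrow H_{*+|z|-d(2g-2+p+q)}(LM^q),\qquad z\in H_*(\mathfrak M(g,p,q)),
$$
introduced by Godin [G]. The Cohen–Godin operations are those with $|z|=0$.

We need these operations on the chain level. For aspherical manifolds, and in Theorem C, we use the construction of Bianchi [B]. For simply connected manifolds over $\mathbb Q$ we use Costello's construction [C] on the Hochschild complex of a Poincaré duality model, which is the version of rational string topology studied by Wahl and Westerland [WW]. We do not compare the different constructions.

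Tamanoi [T1] showed that $\mu_z=0$ if $|z|=0$ and either $g\ge1$ or $q\ge3$. He then showed that stable classes act trivially [T2]. These results leave open the unstable homology, which reaches degree about $4g+2p+2q$. Wahl [W] found nontrivial higher genus operations from a compactification of moduli space. Our first theorem settles the question for the entire homology of $\mathfrak M(g,p,q)$, for two large classes of manifolds.

Call $M$ *Koszul* if it is simply connected and formal, and $H^*(M;\mathbb Q)$ is a Koszul algebra.

**Theorem A.** *Suppose $g\ge1$ or $q\ge3$. Then $\mu_z=0$ for all $p\ge0$ and all $z\in H_*(\mathfrak M(g,p,q))$ in each of the following cases.*

1. *$M$ is aspherical and every nontrivial conjugacy class of $\pi_1(M)$ is infinite. The coefficients are $\mathbb Z$ if $d\ge3$, and $\mathbb Q$ if $d=2$.*
2. *$M$ is Koszul and the graded center of $H_*(\Omega M;\mathbb Q)$ is $\mathbb Q$. The coefficients are $\mathbb Q$.*

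In both cases the hypothesis says that the Pontrjagin ring has trivial center. Case (1) includes all negatively curved manifolds and all aspherical manifolds with $\chi(M)\neq0$. Case (2) includes simply connected 4-manifolds with $b_2\ge3$ and connected sums of at least two copies of $S^r\times S^r$, $r\geq2$. See Example 3.2.

Theorem A follows from a general result on field theories, whose definition is recalled in §2. Let $k$ be $\mathbb Z$ or $\mathbb Q$, and let $T$ be the circle group. A chain complex has *amplitude $[a,b]$* if it is quasi-isomorphic to a complex of free $k$-modules concentrated in degrees $a,\dots,b$. A field theory $C$ of dimension $e$ has a $T$-action and an equivariant unit $k[e]\to C$. Put
$$
\nu_e(g,q)=\begin{cases}(e-2)(2g-2+q)+q,& g\ge1,\\ (e-2)(q-2)+q-1,& g=0,\ q\ge3,\end{cases}
\qquad
\varepsilon=\begin{cases}0,&k=\mathbb Q,\\ 1,&k=\mathbb Z.\end{cases}
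$$

**Theorem B.** *Let $C$ be a field theory of dimension $e$ and amplitude $[0,e]$. Suppose its unit factors through $T$-maps $k[e]\to C'\to C$, where the cone of $k[e]\to C'$ has amplitude $[0,e-1]$. Suppose $g\ge1$ or $q\ge3$, and let $0\le m\le p$ satisfy*
$$
m+\varepsilon<\nu_e(g,q).
$$
*Then the operation*
$$
C_*(\mathfrak M(g,p,q))\otimes C^{\otimes m}\otimes (C')^{\otimes(p-m)}\longrightarrow C^{\otimes q}
$$
*is null-homotopic.*

Theorem B is the main result, and its point is that the condition does not involve $p$. A direct comparison of degrees, using the cohomological dimension of $\mathfrak M(g,p,q)$, gives nothing once $p$ is large. We remove the contribution of the inputs by taking homotopy orbits for their rotations and then filtering by the number of inputs other than the unit. A filtration is needed because the unit need not split off equivariantly. The final estimate uses Harer's theorem [H]. It is modeled on the familiar dimension count for Gromov–Witten invariants of Calabi–Yau manifolds of dimension greater than three.

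The null-homotopies in Theorem A(1) cannot be chosen compatibly with permutations of the boundary circles over $\mathbb Z$. Let $\Sigma_g$ be the double cover of an annulus branched at $2g+2$ interior points, with trivial monodromy along the boundary. It has genus $g$, two incoming circles and two outgoing circles, and the covering involution exchanges each pair.

**Theorem C.** *For every connected closed oriented $M$ and every $g\ge0$, the equivariant string operation*
$$
\mu_{\Sigma_g}:H^{\mathbb Z/2}_*(LM\times LM;\mathbb F_2)\longrightarrow H^{\mathbb Z/2}_{*-(2g+2)d}(LM\times LM;\mathbb F_2)
$$
*is nonzero.*

Here $H_*^{\mathbb Z/2}$ is Borel homology for the involution exchanging the factors.

These theorems fall short of a classification for all manifolds. When the center is nontrivial we obtain only a lower bound on the number of inputs of a nonzero operation (Corollary 3.3). We prove no vanishing outside the aspherical and Koszul cases.

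*Proof of Theorem A from Theorem B.* We take $C'=C$ and $m=0$. Note that $\nu_e(g,q)\ge1$ for $e\ge2$, and $\nu_e(g,q)\ge2$ for $e\ge3$.

(1) Let $C=C_*(LM;k)$ and $e=d$. Since $M$ is aspherical, the component of $LM$ indexed by $\alpha\in\pi_1(M)$ is homotopy equivalent to the covering space $M_\alpha$ belonging to the centralizer of $\alpha$.

If $\alpha\ne1$, this centralizer has infinite index. Then $M_\alpha$ is a connected noncompact smooth $d$-manifold, and so has the homotopy type of a complex of dimension at most $d-1$.

If $\alpha=1$, the component is homotopy equivalent to the space $M$ of constant loops, and the unit is $[M]$. The cone of $[M]:k[d]\to C_*(M)$ is quasi-isomorphic to $C_*(M-\mathrm{pt})$.

Hence $C$ has amplitude $[0,d]$ and the cone of its unit has amplitude $[0,d-1]$. Theorem B applies.

(2) Proposition 3.1 gives a second grading of the field theory. In this grading it has dimension $e\ge2$ and amplitude $[0,e]$, and its homology in degree $e$ is spanned by the unit. Theorem B applies again. ∎

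We prove Theorem B in §2. In §3 we construct the second grading and give examples and corollaries. Theorem C is proved in §4.

## §2. Field theories of bounded amplitude

Consider the category whose objects are finite disjoint unions of circles and whose morphism spaces are moduli spaces of oriented cobordisms in which every component has an outgoing circle. A *field theory of dimension $e$* is a homotopy coherent monoidal functor from chains on this category to chain complexes, in which a surface $\Sigma$ shifts degrees by $e\chi(\Sigma)$. Thus it consists of a complex $C$ and maps
$$
\mu:C_*(\mathfrak M(g,p,q))\otimes C^{\otimes p}\longrightarrow C^{\otimes q}[e(2g-2+p+q)],
\tag{2-1}
$$
coherently compatible with sewing and disjoint union. Here $[n]$ raises degrees by $n$. All tensor products and mapping complexes are derived.

The chains in (2-1) may be twisted by a power of the determinant local system. It has rank one and does not affect the estimates below, so we suppress it. We never permute tensor factors in this section, so Koszul signs are also immaterial.

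The theorem of Bianchi [B, Theorems A and B and the remarks following them] gives such a theory of dimension $d$ with $C=C_*(LM;k)$. In it, cylinders act by rotating loops, and the disc gives the fundamental class of the constant loops.

In any field theory the cylinders define an action of $T$ on $C$. The moduli space of discs is contractible, so the disc defines a $T$-map $k[e]\to C$ with trivial action on the source. This is the *unit*.

Fix the data of Theorem B, and put
$$
D=C[-e],\qquad D'=C'[-e],\qquad \overline D=\operatorname{cone}(k\to D'),\qquad N=e(2g-2+q).
$$
Then $D$ has amplitude $[-e,0]$ and $\overline D$ has amplitude $[-e,-1]$.

Let $P=\{1,\dots,p\}$ and $K=\{1,\dots,m\}$. For $K\subset J\subset P$, let $\mathfrak M_J$ be the moduli space of genus $g$ with $q$ outgoing circles and with incoming circles labelled by $J$. The torus $T^J\times T^q$ acts on it by rotating the parametrizations. With
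$$
\Phi(J)=D^{\otimes K}\otimes (D')^{\otimes(J-K)},
$$
the operations become maps
$$
\mu_J:C_*(\mathfrak M_J)\otimes\Phi(J)\longrightarrow C^{\otimes q}[N]
\tag{2-2}
$$
whose target does not depend on $J$. We must show that $\mu_P$ is null-homotopic.

For $K\subset I\subset P$, put
$$
V_I=D^{\otimes K}\otimes\overline D^{\otimes(I-K)},\qquad
Y_I=\bigl(C_*(\mathfrak M_I)\otimes V_I\bigr)_{hT^I}.
$$
The homotopy orbit complex $Y_I$ retains an action of $T^q$.

**Proposition 2.1.** *The map $\mu_P$ factors through a $T^q$-map $Y\to C^{\otimes q}[N]$, where $Y$ has a finite $T^q$-invariant filtration whose quotients are direct sums of the complexes $Y_I$.*

*Proof.* Let $\mathcal T$ be the topological category whose objects are the sets $K\subset J\subset P$, with
$$
\mathcal T(J,J')=T^J\ \text{ if }J\subset J',\qquad \mathcal T(J,J')=\emptyset\ \text{ otherwise}.
$$
It maps to the cobordism category. A morphism goes to the union of a cylinder for each element of $J$, with the given rotation, and an outgoing disc for each element of $J'-J$.

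The circle actions and the equivariant map $k\to D'$ make $\Phi$ a covariant functor on $\mathcal T$. Sewing makes $J\mapsto C_*(\mathfrak M_J)$ a contravariant functor with a commuting action of $T^q$. Since (2-1) is coherently compatible with sewing, the maps (2-2) assemble to a $T^q$-map
$$
Y:=C_*(\mathfrak M_\bullet)\otimes_{\mathcal T}\Phi\longrightarrow C^{\otimes q}[N],
$$
and each $\mu_J$ factors through it.

Give $D'$ the two-step equivariant filtration $k\to D'$, whose quotients are $k$ and $\overline D$. The tensor product filtration is a filtration of the functor $\Phi$, because morphisms of $\mathcal T$ insert only units. Its $j$th quotient is the direct sum, over the sets $I$ with $|I-K|=j$, of the functors
$$
\Phi_I(J)=\begin{cases}V_I,& I\subset J,\\ 0,&\text{otherwise.}\end{cases}
$$
The torus $T^{J-I}$ acts trivially on $\Phi_I(J)$.

The space $\mathcal T(I,J)$ is a single free $T^I$-orbit when $I\subset J$, and is empty otherwise. Therefore
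$$
\Phi_I\simeq C_*(\mathcal T(I,-))\otimes_{C_*(T^I)}V_I .
$$
By the Yoneda lemma,
$$
C_*(\mathfrak M_\bullet)\otimes_{\mathcal T}\Phi_I\simeq C_*(\mathfrak M_I)\otimes_{C_*(T^I)}V_I=Y_I .
$$
Derived tensor products preserve cofiber sequences, so the filtration of $\Phi$ gives the required filtration of $Y$. ∎

Thus the piece in which the inputs outside $I$ are units involves only the smaller moduli space $\mathfrak M_I$.

We now use Harer's theorem [H, Theorem 4.1]. Let $\Gamma^s_{g,b}$ be the mapping class group of a surface of genus $g$ with $s$ labelled punctures and $b$ pointwise fixed boundary circles, where $s+b\ge1$ and $2g-2+s+b>0$. Then
$$
\operatorname{vcd}\Gamma^s_{g,b}=\begin{cases}4g-4+2b+s,&g\ge1,\\ 2b+s-3,&g=0.\end{cases}
\tag{2-3}
$$
This number bounds the cohomological dimension over $\mathbb Q$. If $b\ge1$ the group is torsion free, and it bounds the cohomological dimension over $\mathbb Z$ as well.

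Let $T'\subset T^q$ be the torus rotating the first $q-\varepsilon$ outgoing circles.

**Proposition 2.2.** *If $m+\varepsilon<\nu_e(g,q)$, then every $T'$-map $Y_I\to C^{\otimes q}[N]$ is equivariantly null-homotopic.*

*Proof.* Let $B_I$ be the homotopy quotient of $\mathfrak M_I$ by $T^I\times T'$. Dividing by the rotation of a boundary circle replaces that circle by a puncture. Hence $B_I$ is a classifying space for $\Gamma_{g,\varepsilon}^{\,|I|+q-\varepsilon}$. By (2-3), its cohomological dimension over $k$ is at most
$$
c_I=\begin{cases}4g-4+q+|I|+\varepsilon,&g\ge1,\\ q-3+|I|+\varepsilon,&g=0.\end{cases}
$$
In both cases
$$
c_I=N-\nu_e(g,q)+|I|+\varepsilon .
\tag{2-4}
$$

The complex $W=\operatorname{Hom}(V_I,C^{\otimes q}[N])$ has an action of $T^I\times T'$, and so defines a local system of complexes on $B_I$. By adjunction, the complex of $T'$-maps from $Y_I$ to $C^{\otimes q}[N]$ is $C^*(B_I;W)$. Its homology in degree zero is computed by a spectral sequence whose relevant terms are
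$$
H^j\bigl(B_I;H_j(W)\bigr).
\tag{2-5}
$$
The spectral sequence converges because $B_I$ has finite cohomological dimension over $k$.

The complex $V_I$ is equivalent to a bounded free complex concentrated in degrees at most $-(|I|-m)$. The homology of $C^{\otimes q}[N]$ begins in degree $N$. Hence $H_j(W)=0$ for $j<N+|I|-m$. By (2-4) and the hypothesis,
$$
c_I<N+|I|-m .
$$
So all the groups (2-5) vanish. ∎

*Proof of Theorem B.* By Proposition 2.2 and induction along the filtration of Proposition 2.1, the group of homotopy classes of $T'$-maps $Y\to C^{\otimes q}[N]$ is zero. The map $\mu_P$ factors through such a map. ∎

The proof gives a null-homotopy which is equivariant for $T^p\times T'$. When $k=\mathbb Q$, it is therefore compatible with the rotations of all boundary circles.

## §3. Koszul manifolds and further consequences

Let $M$ be Koszul and let $A=H^*(M;\mathbb Q)$. Besides its cohomological degree, $A$ has a grading by word length in its generators,
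$$
A=A(0)\oplus A(1)\oplus\dots\oplus A(e),\qquad A(e)\neq0 .
$$
The space $A(e)$ lies in the socle, so Poincaré duality gives $A(e)=H^d(M;\mathbb Q)$. Thus $A$ is a symmetric Frobenius algebra whose trace lowers length by $e$ and whose coproduct raises length by $e$. The number $e$ is the rational cup length of $M$. The Koszul dual algebra $U$ of $A$ is $H_*(\Omega M;\mathbb Q)$ [Be].

We recall the construction of the operations. The Frobenius algebra $A$ defines a monoidal functor $F$ on the category $\mathcal O$ of twisted chains on moduli spaces of open cobordisms. It factors through the homology of $\mathcal O$ in chain degree zero. Let $\mathcal{OC}$ be the corresponding open-closed category, in which every component has incoming or free boundary.

Costello's theorem [C, Theorem A] says that $\mathcal{OC}\otimes_{\mathcal O}F$ is an open-closed field theory whose value on a circle computes the Hochschild homology of $A$. Since $M$ is formal and simply connected, this homology is $H^*(LM;\mathbb Q)$. We restrict to closed cobordisms and take graded duals, which exchanges incoming and outgoing circles. The result is a field theory $C$ of dimension $d$ with homology $H_*(LM;\mathbb Q)$.

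**Proposition 3.1.** *The theory $C$ has a second grading, the level, with respect to which it is a field theory of dimension $e$ and amplitude $[0,e]$. Its homology in level $e$ is isomorphic to the graded center of $U$, and the unit is a nonzero class of level $e$. If the center is $\mathbb Q$, then $e\ge2$.*

*Proof.* In Costello's direction of cobordisms, an open cobordism $\Sigma$ acts on tensor powers of $A$ by raising length by $-e\chi(\Sigma,\partial_{\rm out}\Sigma)$. This holds for the product, the unit, the coproduct and the trace, and the relative Euler characteristic is additive under sewing.

Assign length $-e\chi(\Sigma,\partial_{\rm out}\Sigma)$ to every chain of open-closed cobordisms of type $\Sigma$. Then $\mathcal O$, $\mathcal{OC}$ and $F$ are graded by length. They are also graded by chain degree on moduli space, with $A$ in chain degree zero. The derived tensor product inherits both gradings. In Costello's identification with the Hochschild complex, the element $a_0[a_1|\dots|a_j]$ corresponds to a $j$-dimensional cell of annuli. It has chain degree $j$, and its length is the sum of the lengths of the $a_i$.

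Define
$$
\text{level}=\text{length}-\text{chain degree}.
$$
The differential raises level by one, and a $j$-chain of closed cobordisms $\Sigma$ raises it by $-e\chi(\Sigma)-j$. Give a functional on elements of level $s$ the level $s$. On $C$, the differential then lowers level by one, and such a chain raises it by $j+e\chi(\Sigma)$. So $C$, graded by level, is a field theory of dimension $e$.

Since $A$ is Koszul, its Hochschild complex is quasi-isomorphic to the subcomplex
$$
\bigoplus_j A\otimes U(j)^\vee\ \subset\ \bigoplus_j A\otimes A(1)^{\otimes j}.
$$
Here $A(s)\otimes U(j)^\vee$ has length $s+j$ and chain degree $j$, hence level $s$. This proves the assertion on amplitude.

Now dualize and use $A(s)^\vee\cong A(e-s)$. We obtain the complex
$$
A(0)\otimes U\longrightarrow A(1)\otimes U\longrightarrow\cdots\longrightarrow A(e)\otimes U
$$
in levels $e,e-1,\dots,0$. Its differential is the graded commutator with $\sum_i x_i\otimes u_i$, where $\{x_i\}$ is a homogeneous basis of $A(1)$ and $\{u_i\}$ are the dual generators of $U$. The kernel of the first map consists of the elements which graded commute with every $u_i$. This is the graded center.

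The unit has level $e$ because a disc has Euler characteristic one. As a functional on $HH_*(A)$, its composite with $A\to HH_*(A)$ is the trace of $A$, by sewing. Hence the unit is nonzero.

Finally, if $e=1$, then $A$ is the cohomology of a sphere and $U$ is a tensor algebra on one generator. The square of that generator is central. ∎

**Example 3.2.** (1) If $M$ has negative sectional curvature, the centralizer of each nontrivial element of $\pi_1(M)$ is cyclic and has infinite index. So Theorem A(1) applies.

(2) Let $M$ be aspherical with $\chi(M)\ne0$. A nontrivial finite conjugacy class would give a finite cover whose fundamental group has nontrivial center. Such a cover has Euler characteristic zero by Gottlieb's theorem [Go]. So Theorem A(1) applies. By [T1], these are exactly the aspherical manifolds whose loop coproduct is nonzero.

(3) Let $M$ be $(r-1)$-connected, with $r\ge2$, $d\le3r-2$ and $\dim H^*(M;\mathbb Q)>4$. Berglund and Börjeson [BB] show that $M$ is Koszul with $e=2$ and that its Pontrjagin ring has trivial center. So Theorem A(2) applies. This covers K3 surfaces and the other simply connected examples of §1.

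(4) Each of the two classes in Theorem A is closed under products.

When the center is nontrivial, Theorem B still forces a nonzero operation to have many inputs.

**Corollary 3.3.** *Suppose $g\ge1$ or $q\ge3$, and $\mu_z(a_1\times\dots\times a_p)\ne0$ for some $z\in H_*(\mathfrak M(g,p,q);k)$.*

1. *Let $M$ be aspherical, and let each $a_i$ be supported on one component of $LM$. Then at least $\nu_d(g,q)-\varepsilon$ of the $a_i$ lie on components indexed by nontrivial finite conjugacy classes.*
2. *Let $M$ be Koszul of cup length $e$, and let $k=\mathbb Q$. Then $p\ge\nu_e(g,q)$.*

*Proof.* (1) Let $C'$ be the chain complex of the union of the contractible component and the components indexed by infinite conjugacy classes. This union is invariant under rotation and contains the constant loops. The amplitude estimates in the proof of Theorem A(1) apply to $C'$. The remaining components are homotopy equivalent to closed $d$-manifolds, so $C$ has amplitude $[0,d]$. Apply Theorem B after relabelling the inputs.

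(2) Apply Theorem B to the level grading, with $C'=k[e]$ and $m=p$. ∎

For example, a simply connected compact Lie group of rank $e$ is Koszul of cup length $e$. A nonzero rational operation of genus $g\ge1$ with one output must therefore have more than $(e-2)(2g-1)$ inputs.

## §4. Nontrivial equivariant operations in every genus

In this section coefficients are $\mathbb F_2$, so the determinant twist is only a shift of degree. The argument reduces to the equivariant self-intersection of the diagonal. The same class appears in Thom's description of the Stiefel–Whitney classes. Equivariant pairs of pants were used in a similar way in Floer theory by Seidel [S] and by Shelukhin and Zhao [SZ].

We need Bianchi's theory in its full form [B, Theorems A and B]. A *graph cobordism* is a cospan $Y\to W\leftarrow X$ in which $W$ is obtained from $X$ by attaching finitely many cells of dimension at most one. It acts by a map
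$$
C_*(M^X)\longrightarrow C_*(M^Y)
$$
of degree $d\,\chi(W,X)$, where $M^X$ is the mapping space. These maps form a symmetric monoidal functor of $\infty$-categories which extends the functor $X\mapsto C_*(M^X)$. The cospan $\mathrm{pt}\to\mathrm{pt}\leftarrow\emptyset$ gives $[M]$.

On objects with aspherical components, graph cobordisms form a subcategory of the $\infty$-category of cospans of spaces, with composition given by homotopy pushout. Surfaces act through their underlying cospans. In particular, a graph cobordism between such objects with a $\mathbb Z/2$-action gives an equivariant chain map, compatibly with composition.

Let $\mathbf 2$ be the free $\mathbb Z/2$-set with two elements. Regard it as the boundary of an interval $I$ on which $\mathbb Z/2$ acts by reflection. Let $E$ be the equivariant cospan $\mathbf 2\to I\leftarrow\mathbf 2$.

**Lemma 4.1.** *The cospan $E$ acts on $C_*(M\times M)$ as the cap product with a class $\gamma\in H^d_{\mathbb Z/2}(M\times M)$. The restriction of $\gamma$ to a point of the diagonal is $t^d\in H^*(B\mathbb Z/2)=\mathbb F_2[t]$.*

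*Proof.* The cospan $\emptyset\to I\leftarrow\mathbf 2$ gives an equivariant map $C_*(M\times M)\to\mathbb F_2[d]$. Let $\gamma$ be its class.

The action of $E$ is obtained by first applying the diagonal of $M\times M$, which is induced by the fold map $\mathbf 2\sqcup\mathbf 2\to\mathbf 2$, and then applying $\gamma$ to one factor. So $E$ acts as $\gamma\cap-$.

Compose $E$ with the cospan $\mathbf 2\to\mathbf 2\leftarrow\emptyset$, which gives $[M\times M]$. The result is $\mathbf 2\to I\leftarrow\emptyset$, and this is equivariantly equivalent to $\mathbf 2\to\mathrm{pt}\leftarrow\emptyset$. Writing $\phi:M\to M\times M$ for the diagonal, we obtain
$$
\gamma\cap[M\times M]=\phi_*[M]
$$
as equivariant maps $\mathbb F_2[d]\to C_*(M\times M)$.

The cap product with $[M\times M]$ is an equivariant quasi-isomorphism, so this identity determines $\gamma$. It is the equivariant Poincaré dual of the diagonal. Its restriction to the diagonal is therefore the mod 2 Euler class of the normal bundle, which is $TM$ with the involution $-1$. At a point this class is $t^d$. ∎

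*Proof of Theorem C.* Put $n=2g+2$. In the annulus, join a point of the incoming circle to the $n$ branch points by arcs which are otherwise disjoint. The annulus deformation retracts onto the union of that circle and these arcs. Accordingly, $\Sigma_g$ is equivariantly homotopy equivalent to the union of its two incoming circles and $n$ edges joining their base points. The involution exchanges the circles and reflects each edge.

Precompose $\mu_{\Sigma_g}$ with the inclusion $s:M\times M\to LM\times LM$ of the constant loops. On cospans this collapses each incoming circle to a point. What remains is the graph with two vertices and $n$ edges between them.

Next postcompose with the evaluation $\mathrm{ev}:LM\times LM\to M\times M$ at the two outgoing base points. In the annulus, choose a path from the outgoing base point to the incoming one which avoids the branch points. Its two lifts move the outgoing base points equivariantly to the two vertices. The resulting equivariant cospan is thus the $n$-fold composite of $E$. By Lemma 4.1,
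$$
\mathrm{ev}_*\circ\mu_{\Sigma_g}\circ s_*=\gamma^n\cap-\qquad\text{on }H^{\mathbb Z/2}_*(M\times M).
$$

Let $x$ be the image of the generator of $H_{nd}(B\mathbb Z/2)$ under the inclusion of a point of the diagonal. Since $\gamma^n$ restricts to $t^{nd}$ there, $\gamma^n\cap x$ is the nonzero class in $H_0^{\mathbb Z/2}(M\times M)$. Hence $\mu_{\Sigma_g}(s_*x)\ne0$. ∎

## References

[Be] A. Berglund, *Koszul spaces*, Trans. Amer. Math. Soc. 366 (2014).

[BB] A. Berglund and K. Börjeson, *Free loop space homology of highly connected manifolds*, Forum Math. 29 (2017).

[B] A. Bianchi, *String topology and graph cobordisms*, arXiv:2511.14978.

[CS] M. Chas and D. Sullivan, *String topology*, arXiv:math/9911159.

[CG] R. Cohen and V. Godin, *A polarized view of string topology*, in Topology, Geometry and Quantum Field Theory, London Math. Soc. Lecture Note Ser. 308, 2004.

[C] K. Costello, *Topological conformal field theories and Calabi–Yau categories*, Adv. Math. 210 (2007).

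[G] V. Godin, *Higher string topology operations*, arXiv:0711.4859.

[Go] D. Gottlieb, *A certain subgroup of the fundamental group*, Amer. J. Math. 87 (1965).

[H] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).

[S] P. Seidel, *The equivariant pair-of-pants product in fixed point Floer cohomology*, Geom. Funct. Anal. 25 (2015).

[SZ] E. Shelukhin and J. Zhao, *The $\mathbb Z/(p)$-equivariant product-isomorphism in fixed point Floer cohomology*, J. Symplectic Geom. 19 (2021).

[T1] H. Tamanoi, *Loop coproducts in string topology and triviality of higher genus TQFT operations*, J. Pure Appl. Algebra 214 (2010).

[T2] H. Tamanoi, *Stable string operations are trivial*, Int. Math. Res. Not. (2009).

[W] N. Wahl, *Universal operations in Hochschild homology*, J. Reine Angew. Math. 720 (2016).

[WW] N. Wahl and C. Westerland, *Hochschild homology of structured algebras*, Adv. Math. 288 (2016).
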